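\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\lb}{\lambda}
\newcommand{\sx}{\sigma_{x,t}}
\def\Re{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dn}{dn}

\title{Sharp and uniform asymptotics of a KdV soliton gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the KdV soliton gas generated by an arbitrary finite positive measure on finitely many intervals. As $x\to-\infty$, or along a ray $x=4\xi t$, the solution approaches a finite-gap solution with the spectrum predicted by Whitham theory if and only if the measure satisfies Szeg\H{o}'s condition on that spectrum. Under a uniform version of this condition and a power law at the upper endpoints, we prove a single formula that holds as $t\to+\infty$ uniformly on the real line, transition regions included. Its phase contains an explicit Gamma-function correction, which cannot be omitted even for one interval and analytic data.
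\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider solutions of the Korteweg--de Vries (KdV) equation
\begin{equation}\label{KdV}
u_t-6uu_x+u_{xxx}=0
\end{equation}
that are built from a continuum of solitons. The flow preserves the spectrum of $-\partial_x^2+u$. An eigenvalue $-s^2$ corresponds to a soliton of speed $4s^2$, and reflectionless potentials whose spectrum consists of finitely many bands give the quasi-periodic finite-gap solutions. Large ensembles of solitons were first described by Zakharov \cite{Z} through a kinetic equation. The question here is when such an ensemble organizes itself into a finite-gap wave, and with what phase.

\subsection{The soliton gas}
Let $E=E_1\cup\dots\cup E_J$, where $E_j=[a_j,b_j]$ and $0<a_J<b_J<\dots<a_1<b_1$. Let $\sigma$ be a finite positive measure on $E$ with singular part $\sigma_s$, and write
\[
d\sigma=\frac{r(s)}{2\pi}\,ds+d\sigma_s,\qquad \theta(\lb)=\lb x-4\lb^3t,\qquad d\sx=e^{-2\theta}d\sigma .
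\]
The soliton gas generated by $\sigma$ is the solution of \eqref{KdV} defined by
\begin{equation}\label{gas}
Y(\lb)+\int\frac{Y(s)}{\lb+s}\,d\sx(s)=1,\qquad u(x,t)=2\,\partial_x\int Y\,d\sx ;
\end{equation}
see \cite{Mar,DZZ,Ryb}. For $J=1$, $\sigma_s=0$ and $r$ positive and analytic, $[\,Y(-\lb)\ \ Y(\lb)\,]$ solves the Riemann--Hilbert problem of Girotti, Grava, Jenkins and McLaughlin \cite{GGJM}. They proved that $u(x,0)$ approaches a cnoidal wave as $x\to-\infty$. For large $t$ they found three open sectors, in which $u$ is respectively exponentially small, a modulated cnoidal wave, and an unmodulated one, with error $O(t^{-1})$.

Their steepest descent analysis has since been extended to a trial soliton in a modified KdV gas \cite{GGJMM}, to two intervals with the other reflection coefficient of \cite{DZZ} \cite{WZZ}, to densities with isolated singularities \cite{ZY}, and to two reflection coefficients \cite{YGW}. Ballew, Bilman and Trogdon \cite{BBT} compute gases on many intervals numerically, outside transition regions around the critical rays. They leave open the ordering of these rays and the existence and uniqueness of the modulation parameter. All of these works use piecewise analytic densities. For rough data, Kotani \cite{Kot} has studied the reflectionless property of limit points of the flow.

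Transition regions have been described by separate formulas. The solitons at the front of a step were found by Khruslov \cite{Kh}. Bertola and Minakov \cite{BM} treated them with Laguerre polynomials for the modified KdV equation, and observed that the phase of the $n$-th soliton agrees with the elliptic formula up to $O(1/n)$. See \cite{CFWYZ} for the transition regions of an Ablowitz--Ladik gas.

In this paper we replace analyticity by a necessary and sufficient condition, we allow any number of intervals, and we cover all sectors and transition regions by one formula. The errors are $o(1)$; we do not obtain a rate.

\subsection{Statement of the results}
For $\alpha\ge a_J$ let $\Sigma_\alpha$ be the closure of $E\cap(\alpha,\infty)$. It consists of $k=k(\alpha)\ge0$ \emph{bands} $I_j=[\alpha_j,b_j]$, where $\alpha_j=\max(a_j,\alpha)$. The \emph{gaps} are $\Gamma_j=(b_{j+1},\alpha_j)$ for $j<k$, and $\Gamma_k=(0,\alpha_k)$. Put
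\[
\Omega=\{\Re\lb>0\}\setminus\Sigma_\alpha,\qquad R(\lb)=\prod_{j=1}^k\sqrt{(\lb^2-\alpha_j^2)(\lb^2-b_j^2)}\sim\lb^{2k},
\]
with cuts on $\pm\Sigma_\alpha$. Let $\cH f=\cH_\alpha f$ be the solution of the Dirichlet problem in $\Omega$ with data $f$ on $\Sigma_\alpha$ and $0$ on $i\R\cup\{\infty\}$. Define
\[
p=\Re\lb-\cH[s],\qquad q=\Re\lb^3-\cH[s^3],\qquad V(\alpha)=\lim_{s\uparrow\alpha}\frac{q(s)}{p(s)} .
\]
Thus $V(\alpha)=\alpha^2$ for $\alpha\ge b_1$. In Section~\ref{sec:g} we prove that $V$ is continuous and strictly increasing. For $t>0$ we can therefore define $\alpha=\alpha(x,t)$ by the Whitham equation
\begin{equation}\label{Whitham}
V(\alpha)=\frac{x}{4t}\quad\text{if }\frac{x}{4t}>V(a_J),\qquad \alpha=a_J\quad\text{otherwise.}
\end{equation}
We also put $\alpha(x,0)=a_J$ for $x<0$. The critical rays are $x/4t=V(a_j)$ and $x/4t=V(b_j)$. In particular they are ordered, and $\alpha$ exists and is unique, as expected in \cite{BBT}.

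Let $\omega_j=\cH[1_{I_j}]$, and let $d\Delta_j=-\pi^{-1}\partial_y\omega_j(s+iy)|_{y=0+}\,ds$ on $\Sigma_\alpha$. Define vectors $N,\phi[r]\in\R^k$ by
\[
N_j(x,t)=-\int\theta\,d\Delta_j,\qquad \phi_j[r]=\frac12\int\log r\,d\Delta_j .
\]
We use the following classical facts of finite-gap theory; see \cite[Chapter 1]{GH}, and \cite{SY} for the formulation by harmonic measures.

\smallskip
\noindent(F1) A \emph{divisor} is a choice of $\gamma_i\in\overline{\Gamma_i}$ and $\varepsilon_i=\pm1$ for $i\le k$, the two signs being identified at the ends of the gap. The divisors form a product of $k$ circles, which the Abel map
\begin{equation}\label{Abel}
Z_j=\frac12+\frac12\sum_{i=1}^k\varepsilon_i\,\omega_j(\gamma_i)\pmod 1
\end{equation}
sends homeomorphically onto $\R^k/\Z^k$. For the divisor corresponding to $Z$ we put
\begin{equation}\label{trace}
\cU_\alpha(Z)=\sum_{j=1}^k(2\gamma_j^2-\alpha_j^2-b_j^2),\qquad W^\infty(\lb)=\frac{\prod_{j=1}^k(\lb^2-\gamma_j^2)}{R(\lb)} .
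\end{equation}

\noindent(F2) For fixed $\alpha$, the functions $\cU_\alpha(N(x,t)+\phi)$, $\phi\in\R^k$, are the finite-gap solutions of \eqref{KdV} with spectrum $[0,\infty)\cup\{-s^2:s\in\Sigma_\alpha\}$. Their diagonal Green function at energy $-\lb^2$ is $W^\infty/(2\lb)$. As a function of $x$, $W^\infty(0)$ is the square of a nontrivial real solution of the Schr\"odinger equation at energy $0$.

\smallskip
For $k=0$ we have $\cU_\alpha=0$ and $W^\infty=1$. Our first result identifies the gases that have finite-gap asymptotics.

\begin{theorem}\label{thmA}
Let $\mathcal R$ be the half-line $\{t=0,\ x<0\}$ or a ray $\{x=4\xi t,\ t>0\}$ with $\xi<b_1^2$. Let $\alpha$ be the value of $\alpha(x,t)$ on $\mathcal R$. If $\alpha$ is one of the points $b_j$, assume that $\sigma(\{\alpha\})=0$. The following are equivalent.
\begin{enumerate}
\item[(i)] Szeg\H{o}'s condition holds: $\displaystyle\int_{\Sigma_\alpha}\frac{\log r(s)}{|R(s)|}\,ds>-\infty$.
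\item[(ii)] There is $\phi\in\R^k$ such that, for every $y\in\R$,
\[
u(x+y,t)=\cU_\alpha\big(N(x+y,t)+\phi\big)+o(1)\qquad\text{as }(x,t)\to\infty\text{ along }\mathcal R .
\]
\end{enumerate}
When they hold, one can take $\phi=\phi[r]$, whatever the singular part $\sigma_s$.
\end{theorem}

For the uniform result we assume the following.
\begin{enumerate}
\item[(H1)] For each $j$, $\sigma_s$ vanishes near $b_j$, and $r(s)\sim c_j(b_j-s)^{\beta_j}$ as $s\uparrow b_j$, with $c_j>0$ and $\beta_j>-1$.
\item[(H2)] $\displaystyle\lim_{\epsilon\downarrow0}\ \sup_{a\in E}\int_{E\cap[a,a+\epsilon]}\frac{|\log r(s)|}{\sqrt{s-a}}\,ds=0$.
\end{enumerate}
Both hold, with $\beta_j=0$, if $\sigma_s=0$ and $r$ is positive and continuous. Put
\begin{equation}\label{Lambda}
\Lambda_\beta(n)=\frac{\Gamma\big(n+\frac{1-\beta}2\big)\,\Gamma\big(n+\frac{1+\beta}2\big)}{2\pi\,(n/e)^{2n}} .
\end{equation}
This function is bounded above and below for $n>0$, $n\ge\beta/2$, and it tends to $1$ as $n\to\infty$.

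\begin{theorem}\label{thmB}
Assume {\rm(H1)} and {\rm(H2)}, and let $\alpha=\alpha(x,t)$. If $k\ge1$ and $2N_k\ge\beta_k$, put $\hat r=\Lambda_{\beta_k}(N_k)\,r$ on the last band $I_k$, and $\hat r=r$ on the other bands. If $2N_k<\beta_k$, which requires $\beta_k>0$, discard the last band by replacing $\alpha$ with $b_k$, and put $\hat r=r$. Then
\[
\lim_{t\to+\infty}\ \sup_{x\in\R}\Big|u(x,t)-\cU_\alpha\big(N(x,t)+\phi[\hat r]\big)\Big|=0 .
\]
\end{theorem}

For example, let $E=[\eta_1,\eta_2]$ and $\beta_1=0$. Write $m=\alpha/\eta_2$, and let $K=K(m)$ and $K'=K(\sqrt{1-m^2})$ be the complete elliptic integrals. Then $d\Delta_1=\eta_2\,ds/(\pi K|R|)$ and $\gamma_1=\alpha\operatorname{sn}(K\omega_1(\gamma_1)\,|\,m)$. Theorem~\ref{thmB} says that, uniformly for all $x<4\eta_2^2t$,
\begin{equation}\label{genus1}
u=\eta_2^2-\alpha^2-2\eta_2^2\dn^2\Big(\eta_2\big(x-2(\alpha^2+\eta_2^2)t+\widetilde\phi\,\big)+K-\frac{K'}{\pi}\log\Lambda_0(N_1)\,\Big|\,m\Big)+o(1),
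\end{equation}
where
\[
\widetilde\phi=-\frac1\pi\int_\alpha^{\eta_2}\frac{\log r}{|R|}\,ds,\qquad N_1=\frac{\eta_2}{2K}\big(2(\alpha^2+\eta_2^2)t-x\big).
\]
Without the term containing $\Lambda_0$, this is the formula of \cite{GGJM}.

\begin{remark}
The correction is needed. On the first soliton, $N_1\to\frac12$, $K'\to\frac\pi2$ and $\dn\to\operatorname{sech}$, while $\Lambda_0(\frac12)=e/\pi\neq1$. So the uncorrected formula is not uniform, even for $r\equiv1$.

Condition {\rm(H2)} holds if $\log r\in L^p(E)$ for some $p>2$, and $L^2$ is not enough. Indeed, if $\log r=-(s-\alpha)^{-1/2}|\log(s-\alpha)|^{-1}$ just to the right of an interior point $\alpha$, then by Theorem~\ref{thmA} there is no limiting phase on the corresponding ray.

Some hypothesis at the endpoints is needed too. If $\sigma$ has an atom at $b_1$, then on $x=4b_1^2t$ the measure $\sx$ converges in norm to that atom. Hence $u$ has a nonzero limit there, whereas $\cU_\alpha=0$.
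\end{remark}

The proofs use no contour deformation. In Section~\ref{sec:proj} we view $Y$ as an orthogonal projection and bound the error of a trial function by the hypercircle method of Prager and Synge \cite{PS}. The $g$-function of Section~\ref{sec:g} solves an obstacle problem of Lax--Levermore type \cite{LL}. The outer parametrix and its dual, in Section~\ref{sec:outer}, are modelled on the theory of orthogonal polynomials on several intervals due to Widom \cite{Wid} and Peherstorfer--Yuditskii \cite{PY}. In Section~\ref{sec:local} we replace its singular factors by polynomials. Section~\ref{sec:small} completes the proofs of the asymptotic formulas, and Section~\ref{sec:nec} proves that Szeg\H{o}'s condition is necessary.

Throughout, $c$ and $C$ are positive constants independent of $(x,t)$, and $\asymp$ means comparability with such constants.

\section{The soliton gas as an orthogonal projection}\label{sec:proj}

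Let $\|f\|^2=\frac1{2\pi}\int_\R|f(iy)|^2dy$, and let $H^2$ be the Hardy space of the right half-plane. Its reproducing kernel is $1/(\lb+\bar s)$. The operator $\cK$ with kernel $1/(s+s')$ on $L^2(\sx)$ equals $\iota\iota^*$, where $\iota:H^2\to L^2(\sx)$ is the restriction map. So $\cK$ is positive and of trace class, and \eqref{gas} has a unique solution. It is smooth in $(x,t)$, holomorphic off $-E$, and real for real $\lb$. Moreover $Y\to1$ and $Y_x\to0$ as $x\to+\infty$. We first record some standard identities.

\begin{lemma}\label{lem:W}
The function $\psi=e^{-\theta}Y$ solves $-\psi_{xx}+u\psi=-\lb^2\psi$, and the Wronskian of $\psi(\lb)$ and $\psi(-\lb)$ is $2\lb$. The function $W(\lb)=Y(\lb)Y(-\lb)$ satisfies
\begin{equation}\label{Wrep}
W(\lb)=1+\int_E\frac{2s\,d\rho(s)}{\lb^2-s^2}=1-\frac{u}{2\lb^2}+O(\lb^{-4}),\qquad \rho\ge0,\quad \rho(E)\le\frac{b_1}2 .
\end{equation}
In particular $u=-4\int s\,d\rho\in[-2b_1^2,0]$.
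\end{lemma}

\begin{proof}
Differentiation of \eqref{gas} shows that $Y_{xx}-2\lb Y_x-uY$ solves the homogeneous integral equation, so it vanishes. The Wronskian is
\[
2\lb W+Y(\lb)Y_x(-\lb)-Y_x(\lb)Y(-\lb),
\]
and it equals its limit $2\lb$ at $x=+\infty$. Since $Y_x=-u/(2\lb)+O(\lb^{-2})$, the expansion of $W$ follows. Next, multiply the expressions \eqref{gas} for $Y(\lb)$ and $Y(-\lb)$, insert
\[
\frac1{(s+\lb)(s'-\lb)}=\frac1{s+s'}\Big(\frac1{s+\lb}+\frac1{s'-\lb}\Big),
\]
and use \eqref{gas} again. This gives the integral representation with $d\rho=Y^2d\sx$. Finally, $W(0)=Y(0)^2\ge0$ gives $\int 2s^{-1}d\rho\le1$.
\end{proof}

Call $F$ \emph{admissible} if it is holomorphic in a neighbourhood of the closed right half-plane, $\infty$ included, and $F(\infty)=1$. Call $(F^*,\varphi)$ a \emph{dual pair} if $\varphi\in L^2(\sx)$ is real and
\[
F^*(\lb)-\int\frac{\varphi(s)}{\lb-s}\,d\sx(s)\quad\text{is admissible.}
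\]

\begin{lemma}\label{lem:hyper}
If $F$ is admissible and $(F^*,\varphi)$ is a dual pair, then
\[
\|Y-F\|^2\le\|F-\overline{F^*}\|^2+\int|F-\varphi|^2d\sx .
\]
\end{lemma}

\begin{proof}
Embed $H^2$ in $L^2(i\R)\oplus L^2(\sx)$ by $f\mapsto(f,f)$. For $f\in H^2$, Cauchy's formula gives
\[
\frac1{2\pi}\int_\R f(iy)\,(F^*(iy)-1)\,dy=-\int f\varphi\,d\sx .
\]
So $(\overline{F^*}-1,\varphi)$ is orthogonal to $H^2$. By \eqref{gas}, $(Y(-\lb),Y|_E)$ is also a dual pair, and $\overline{Y(-\lb)}=Y(\lb)$ on $i\R$. Hence $(Y-\overline{F^*},Y-\varphi)$ is orthogonal to $H^2$, while $F-Y\in H^2$. The claim follows from Pythagoras' theorem.
\end{proof}

\section{The $g$-function and the dependence on $\alpha$}\label{sec:g}

Put $g=\cH\theta$ and $h=g-\Re\theta=4tq-xp$. Reflection across $i\R$ and across the bands gives
\[
2\partial_\lb p=\frac{Q_1(\lb^2)}{R},\qquad 2\partial_\lb q=\frac{3Q_2(\lb^2)}{R},\qquad 2\partial_\lb h=\frac{D(\lb^2)}{R},\qquad D=12tQ_2-xQ_1,
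\]
where $Q_1$ and $Q_2$ are real monic polynomials of degrees $k$ and $k+1$. The functions $p$ and $h$ vanish at both ends of each gap. By Rolle's theorem, $Q_1(s^2)$ has exactly one zero in each gap and $D(s^2)$ has at least one. By the maximum principle, $p>0$ in $\Omega$.

The \emph{flux} of a harmonic function around a band is $\frac1{2\pi}\oint\partial_n$ over a small loop, with the normal pointing away from the band. By Green's formula, the flux of $\cH f$ around $I_j$ is $-\int f\,d\Delta_j$. The Riesz measure $\mu=\frac1{2\pi}\nabla^2g$ thus satisfies
\begin{equation}\label{mu}
d\mu=(-1)^{j-1}\frac{D(s^2)}{\pi|R(s)|}\,ds\quad\text{on }I_j,\qquad \mu(I_j)=N_j .
\end{equation}
Comparison with $\log|(\lb+b_j)/(\lb-b_j)|$ shows that, at a fixed distance from $b_j$,
\begin{equation}\label{hm}
\omega_j(\lb)\le \frac{C}{1+\big|\log|I_j|\big|}.
\end{equation}

\begin{prop}\label{prop:V}
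If $t>0$ and $x=4tV(\alpha)$, then $\mu\ge0$, $h(\alpha)=0$, and $h<0$ on $(0,\alpha)$. The function $V$ is continuous and strictly increasing on $[a_J,\infty)$.
\end{prop}

\begin{proof}
For $k=0$ we have $h(s)=4ts(s^2-\alpha^2)$. Let $k\ge1$. If $\alpha=\alpha_k$, l'H\^opital's rule gives $V(\alpha)=3Q_2(\alpha^2)/Q_1(\alpha^2)$, that is, $D(\alpha^2)=0$. If $\alpha<\alpha_k$, then $h(\alpha)=0$, so $D(s^2)$ vanishes in both $(0,\alpha)$ and $(\alpha,\alpha_k)$. In either case all zeros are accounted for:
\begin{equation}\label{D}
D(s^2)=12t\prod_{j=0}^k(s^2-\zeta_j^2),\qquad \zeta_j\in\Gamma_j\ \ (j\ge1),\qquad \zeta_k<\alpha\le\zeta_0\le\alpha_k .
\end{equation}
Hence $\mu\ge0$ by \eqref{mu}. Since $R$ has sign $(-1)^k$ on $\Gamma_k$, the function $h$ decreases on $(0,\zeta_k)$ and increases on $(\zeta_k,\alpha)$. This proves the first statement. In particular $g$ is subharmonic, and $g\le\theta$ on $E$ with equality on $\Sigma_\alpha$.

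Suppose that $V(\alpha)=V(\tilde\alpha)=x/4t$ with $\alpha<\tilde\alpha$. The maximum principle, applied in each of the two domains, gives $\tilde g\le g$ and $g\le\tilde g$. But $g(\alpha)=\theta(\alpha)>\tilde g(\alpha)$. So $V$ is injective.

Continuity is clear from the two expressions for $V$, except as $\alpha\uparrow b=b_k$. Take $x=4tV(\alpha)$, and indicate the domain by a subscript. Subharmonicity gives $\theta(b)=g_\alpha(b)\le\cH_b\theta(b)$, that is, $V(\alpha)\le V(b)$. On the other hand, for fixed $s<b$ we have $V(\alpha)>q_\alpha(s)/p_\alpha(s)$, and the right side tends to $q_b(s)/p_b(s)$ by \eqref{hm}. Letting $s\uparrow b$ proves continuity. Since $V(\alpha)=\alpha^2$ for large $\alpha$, $V$ is increasing.
\end{proof}

On a band $I_j$ we use the variable $z$ given by $\lb=b_j-\delta(1-z)$, where $\delta=|I_j|/2$, so that the band becomes $[-1,1]$. Let $v(z)\,dz$ be the image of $\mu|_{I_j}$. Whenever $k\ge1$ in our theorems, one of two cases occurs:
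\[
\text{(M)}\quad a_k\le\alpha<b_k,\ \ x=4tV(\alpha);\qquad\qquad \text{(U)}\quad \alpha_k=a_k,\ \ x\le4tV(a_k).
\]

\begin{lemma}\label{lem:est}
In both cases $N_j\asymp(t+|x|)\,|I_j|$, and for some $\eta\in[0,1]$
\begin{equation}\label{reg}
v(z)\asymp N_j\,\frac{1+z+\eta}{\sqrt{1-z^2}},\qquad |v'(z)|\le\frac{C\,v(z)}{1-z^2}.
\end{equation}
In case {\rm(M)} we also have
\begin{equation}\label{decay}
h(s)\le-c\,t\,(\alpha-s)^{3/2}(b_k-s)^{-1/2},\qquad a_J\le s\le\alpha .
\end{equation}
The constants depend only on $E$.
\end{lemma}

\begin{proof}
Consider case (M), where $\zeta_0=\alpha$ and $|x|\le Ct$. Since $D/R$ has integral zero over $\Gamma_j$, the number $\zeta_j^2$ is the mean of $s^2$ over $\Gamma_j$ with respect to the weight $|R|^{-1}\prod_{i\ne j}|s^2-\zeta_i^2|$. This weight is at least $c$ on the middle third of $\Gamma_j$. It is at most $C\dist(s,\partial\Gamma_j)^{-1/2}$, even when $\alpha$ is close to $b_k$, because of the factor $s^2-\alpha^2$. So $\zeta_j$ stays at distance at least $c$ from the ends of $\Gamma_j$.

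By \eqref{mu} and \eqref{D}, the estimates for $N_j$ and $v$ follow, with $\eta=1$ for $j<k$ and $\eta=0$ for $j=k$. Moreover,
\begin{equation}\label{edge}
\frac{D(s^2)}{R(s)}=t\,e(s)\,(s-\zeta_k)\sqrt{\frac{s-\alpha}{s-b_k}},\qquad e\asymp1,\quad |e'|\le C\quad\text{on }[0,b_k].
\end{equation}
Integrating from $\alpha$ if $s\ge\zeta_k$, and from $0$ if $s<\zeta_k$, gives \eqref{decay}.

In case (U), put $t'=4tV(a_k)-x\ge0$, so that $t+t'\asymp t+|x|$. Then $h$ is the function of case (M) with $\alpha=a_k$, plus $t'p$. The Riesz measure of $p$ has density $|Q_1|/(\pi|R|)$. So the estimates hold, with $\eta=t'/(t+t')$ for $j=k$.
\end{proof}

We write $U(z)=\int_{-1}^1\log|z-z'|\,v(z')\,dz'$. By \eqref{reg},
\begin{equation}\label{Ubound}
U(z)=N_j\log(1+|z|)+O(N_j)\qquad\text{uniformly in }z .
\end{equation}

\section{The outer parametrix}\label{sec:outer}

Sections~\ref{sec:outer}--\ref{sec:small} prove Theorem~\ref{thmB} and the implication (i)$\Rightarrow$(ii) of Theorem~\ref{thmA}. For the latter we put $\hat r=r$. We may also take $y=0$, since translation by $y$ amounts to replacing $\sigma$ with $e^{-2sy}\sigma$.

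Fix a sequence of points $(x,t)$ tending to infinity as in either theorem, and put $Z=N+\phi[\hat r]$. It suffices to find a subsequence along which $u-\cU_\alpha(Z)\to0$. We suppress the index and pass to subsequences without comment. In particular, bounded integers are constant and bounded real parameters converge.

A band is \emph{wide} if its length is bounded below; then $N_j\to\infty$. Otherwise it is \emph{narrow}. This happens only in Theorem~\ref{thmB}, with $j=k$, $\alpha\uparrow b_k$ and $2N_k\ge\beta_k$. Put
\[
\langle f\rangle=\frac1\pi\int_{-1}^1\frac{f(z)\,dz}{\sqrt{1-z^2}},
\]
and let $L^1_*$ be the space with norm $\langle|f|\rangle$. As a function of $z$,
\begin{equation}\label{logr}
\log\hat r\ \text{ (wide band)},\quad\text{or}\quad \log\hat r-\beta_k\log\delta\ \text{ (narrow band)},\quad\text{converges in }L^1_* .
\end{equation}
In Theorem~\ref{thmA} the function is fixed; it lies in $L^1_*$ by (i) and because $\log^+r\in L^4$. For a wide band in Theorem~\ref{thmB}, use the continuity of dilations in $L^1$, together with (H2) near $z=-1$ and (H1) near $z=1$. For a narrow band, use (H1).

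\begin{lemma}\label{lem:inactive}
For $j>k$ we have $\int_{E_j}e^{2h}d\sigma\to0$.
\end{lemma}

\begin{proof}
Suppose first that no band was discarded. Then $t\to\infty$, $x=4tV(\alpha)$, and $h\le0$ on $E$. Moreover $h(s)\to-\infty$ for $a_J\le s<\lim\alpha$. In case (M) this follows from \eqref{decay}. Otherwise $p$ and $q$ are fixed, and it follows from $h=4tp\,(q/p-V(\alpha))$ and Proposition~\ref{prop:V}. If $\lim\alpha$ belongs to $E_j$, it equals $b_j$ and is not an atom. So dominated convergence applies.

Suppose that a band $\tilde I=[\tilde\alpha,b]$, of mass $\tilde N<\beta/2$, was discarded. Here $b=b_{k+1}$ and $\beta=\beta_{k+1}$, and $\tilde\alpha\to b$ by Lemma~\ref{lem:est}. Let $\tilde h$ and $\tilde\mu$ belong to $\tilde\alpha$. Then $h-\tilde h$ is the Green potential of $\tilde\mu|_{\tilde I}$ in $\Omega$. It is at most the Green potential in the half-plane, so \eqref{Ubound} gives $e^{2h}\le Ce^{2\tilde h}(b-s)^{-\beta}$ on $E_j$. By (H1) the last factor is $\sigma$-integrable, and dominated convergence applies again.
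\end{proof}

Let $(\gamma_i,\varepsilon_i)$ be the divisor of $Z$, and let $G$ be the Green function of $\Omega$. If $\gamma_i$ is an end of its gap, we take $\varepsilon_i=-1$ and $G(\cdot,\gamma_i)=0$. Subscripts $\pm$ denote boundary values from above and below.

On the bands $W^\infty_\pm=\mp i|W^\infty|$, and $W^\infty(0)\ge0$. Hence $W^\infty$ satisfies \eqref{Wrep} with $u$ replaced by $\cU_\alpha(Z)$ and $d\rho$ by $\pi^{-1}|W^\infty|\,ds$ on $\Sigma_\alpha$. Since the $\gamma_i$ interlace with the bands,
\begin{equation}\label{Waxis}
\frac{y^2}{y^2+b_1^2}\le W^\infty(iy)\le1,\qquad y\in\R .
\end{equation}
We define the outer parametrix $\Phi$ by $\Phi(\infty)=1$ and
\begin{equation}\label{Phi}
2\log|\Phi|=\log|W^\infty|+2g-\cH[\log\hat r]-\sum_{i=1}^k\varepsilon_iG(\cdot,\gamma_i).
\end{equation}
Put $\Phi^*=W^\infty/\Phi$ and $\Pi(\lb)=\prod_{\varepsilon_i=1}(\lb-\gamma_i)$. Let $\varphi^\infty=(\hat r/r)(\Phi_++\Phi_-)$ Lebesgue almost everywhere on $\Sigma_\alpha$. Off $\Sigma_\alpha$, and on a null set carrying $\sigma_s$, let $\varphi^\infty=0$.

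\begin{lemma}\label{lem:outer}
{\rm(a)} The functions $\Phi$ and $\Phi^*$ are single-valued and holomorphic in $\Omega$ and across $i\R\cup\{\infty\}$, and $\Phi^*=\overline\Phi$ on $i\R$. The zeros of $\Phi$ in $\Omega$ are those of $\Pi$. Its winding number $d_j$ around $I_j$ satisfies $|d_j-Z_j|\le k+1$.

{\rm(b)} $(\Phi^*,\varphi^\infty)$ is a dual pair, and $\int_{I_j}|\varphi^\infty|^2d\sx\le\frac2\pi\int_{I_j}(\hat r/r)|W^\infty|\,ds$.

{\rm(c)} The harmonic function $\chi=\log|\Phi/\Pi|-g$ is uniformly bounded on bounded subsets of $\Omega$ that keep a fixed distance from $\partial\Omega$.
\end{lemma}

\begin{proof}
(a) The flux of $\log|W^\infty|$ around $I_j$ is $-1$, plus $1$ for each $\gamma_i$ at an end of $I_j$. The flux of $2g-\cH[\log\hat r]$ is $2Z_j$. For $\gamma_i\in\Omega$, the flux of $G(\cdot,\gamma_i)$ is $\omega_j(\gamma_i)$. By \eqref{Abel} the flux of $\log|\Phi|$ is therefore an integer $d_j$, and it obeys the stated bound. The other claims follow from \eqref{Phi}, because all its terms except $\log|W^\infty|$ vanish on $i\R$ and can be reflected across it.

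(b) On the bands, $\Phi_-=\overline{\Phi_+}$ and
\begin{equation}\label{modulus}
|\Phi_\pm|^2\,\hat r\,e^{-2\theta}=|W^\infty| .
\end{equation}
This gives the norm bound. It also gives $\Phi^*_\pm=\mp i\hat re^{-2\theta}\Phi_\mp$, so that $\Phi^*_+-\Phi^*_-=-ire^{-2\theta}\varphi^\infty$. By \eqref{Phi}, $\Phi^*$ is of Smirnov class. Its boundary values have modulus $e^{-\theta}(\hat r|W^\infty|)^{1/2}$, which is integrable. So Cauchy's formula holds with the contour collapsed onto the bands (open each band by the Joukowski map and apply Smirnov's theorem \cite[Theorem 2.11]{Dur}). This is the dual pair property.

(c) We have
\[
2\chi=-\log|R|+\sum_i\log|\lb+\gamma_i|-\sum_i\varepsilon_i\big(G(\lb,\gamma_i)+\log|\lb-\gamma_i|\big)-\cH[\log\hat r].
\]
Comparing $\Omega$ with a disc and with the half-plane gives
\[
\log\dist(\lb,\partial\Omega)\le G(\lb,\gamma)+\log|\lb-\gamma|\le\log|\lb+\gamma| .
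\]
Comparing it with $\overline\C\setminus I_j$ gives $|\cH[f1_{I_j}]|\le C\langle|f|\rangle$ on the sets in question. So $\cH[\log\hat r]$ is bounded there, by \eqref{logr} and \eqref{hm}.
\end{proof}

\section{The local parametrices}\label{sec:local}

The function $\Phi$ is not admissible, because it jumps across the bands. We repair one band at a time. Fix open discs $O_j\supset E_j$, centred on $\R$, whose closures are disjoint and lie in the open right half-plane. A \emph{corrector} for $O_j$ is a sequence of functions that are holomorphic on $\overline\C\setminus O_j$, real on $\R\setminus O_j$, equal to $1$ at $\infty$, and converge to $1$ uniformly off $O_j$.

\begin{prop}\label{prop:local}
Let $k\ge1$. There are correctors $H_j$ for $O_j$, $j\le k$, a corrector $H^*$ for $O_k$, and a dual pair $(H^*\Phi^*,\varphi)$ with the following properties. The function $\varphi$ is bounded in $L^2(\sx)$ and vanishes on $E_j$ for $j>k$. For $j\le k$, the product $\Phi H_j$ extends holomorphically to $O_j$, and
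\begin{equation}\label{match}
\int_{E_j}|\Phi H_j-\varphi|^2d\sx\to0 .
\end{equation}
\end{prop}

The proof occupies this section. We take $H^*=1$ and $\varphi=\varphi^\infty$, except in the situation of Section~\ref{sub:on}.

\subsection{Splitting off a band}
Fix $j\le k$, and drop the index from $I_j$, $O_j$, $b_j$, $\beta_j$, $N_j$, $d_j$ and $H_j$. Let $\Lambda\asymp1$ be the constant value of $\hat r/r$ on $I$, and put $\delta_i=\delta+|\gamma_i-b|$.

By Lemma~\ref{lem:outer}(c), $\chi$ is bounded near $\partial O$. Splitting the holomorphic function $\partial_\lb\chi$ by Cauchy's formula, we get $\chi=\chi_0+L$. Here $\chi_0$ is harmonic in $O$ with bounded gradient, and $L$ is harmonic in $\C\setminus I$. We normalize by $L=\kappa\log|z|+o(1)$ at infinity. The flux $\kappa=d-N$ is bounded.

Near $I$, every term of $\chi$ is a Poisson integral up to a bounded function. Hence
\begin{equation}\label{L}
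L=\mathcal P[L]+\kappa\log\big|z+\sqrt{z^2-1}\big|,\qquad \langle L\rangle=-\kappa\log2,
\end{equation}
where $\mathcal P$ is the Poisson integral of $\overline\C\setminus[-1,1]$. On $I$ we have
\begin{equation}\label{Lbdry}
2L=\log|W^\infty|-\log\hat r-2\log|\Pi|-2\chi_0 .
\end{equation}
Modulo constants, each term on the right is precompact in $L^1_*$. For $\log\hat r$ this is \eqref{logr}. For the factors $s-\gamma_i$ it holds because $z'\mapsto\log\big(|z-z'|/(1+|z'|)\big)$ is continuous from $[-\infty,\infty]$ to $L^1_*$. Since $\langle L\rangle$ is bounded, we may assume that $L$ converges in $L^1_*$. Evaluating \eqref{L} on $\partial O$ then gives
\begin{equation}\label{chi0}
\chi_0=\kappa\log\delta+O(1)\quad\text{in }O .
\end{equation}

Let $\Psi\sim z^d$ be the holomorphic function on $\C\setminus[-1,1]$ with $\log|\Psi|=U+L$. Since $g-U$ is harmonic in $O$, the quotient $A=\Phi/\Psi$ is holomorphic in $O$. It is real on $\R$, and
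\begin{equation}\label{tau}
|A|=e^{g-U+\chi_0}|\Pi|,\qquad A^2d\sx=e^{-2U}d\tau,\qquad d\tau:=e^{2h+2\chi_0}\Pi^2d\sigma\quad\text{on }E_j .
\end{equation}
We regard $\tau$ as a measure in the variable $z$.

\subsection{A band with many solitons}\label{sub:many}
Suppose that $N\to\infty$, so that $\Lambda\to1$. Let $w\,dz$ be the absolutely continuous part of $\tau$ on $[-1,1]$, and let $\tau'$ be the rest of $\tau$. We verify the hypotheses of Lemma~\ref{lem:poly} in the Appendix. By \eqref{modulus},
\begin{equation}\label{wbound}
e^{2L}w\,dz=\frac{|W^\infty|}{2\pi\Lambda}\,ds\le\frac{C\,dz}{\sqrt{1-z^2}} .
\end{equation}
Up to a constant factor, $e^{2\chi_0}\Pi^2$ equals
\[
e^{2\chi_0-2\chi_0(b)}\prod_{\varepsilon_i=1}\frac{(s-\gamma_i)^2}{\delta_i^2}.
\]
This is at most $C(1+|z|)^{2k}$ on $E_j$, and it converges uniformly on $[-1,1]$ to a function with finitely many zeros. The density $r$, divided by $\delta^\beta$ in the narrow case, converges in $L^1(-1,1)$ to a function that is positive almost everywhere. So $w=Mw^0$, where $w^0$ has an almost everywhere positive $L^1$ limit. The constant $M$ is bounded by \eqref{wbound}. Hence we may assume that $w$ converges in $L^1$.

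If the band is wide, $\tau'$ is at most a constant times the image of $e^{2h}\big(d\sigma_s+1_{E_j\setminus I}\,r\,ds\big)$. When $E_j\ne I$, the estimate \eqref{decay} applies. So the weak limit of $\tau'$ lives on $[-1,1]$ and is dominated by a multiple of an affine image of $\sigma_s$. In particular it is singular.

If the band is narrow, then $1/\delta\le Ct$. By (H1) and \eqref{decay}, for each $n$ there is $n'$ with
\[
\int(1+|z|)^nd\tau'\le C\int_{-\infty}^{-1}(1+|z|)^{n'}e^{-cN|1+z|^{3/2}(1-z)^{-1/2}}dz+Ct^{n'}e^{-ct}\to0 .
\]

Let $P$ be the polynomials supplied by Lemma~\ref{lem:poly}, and put $H=P/\Psi$. Then $H$ is a corrector and $\Phi H=AP$. By \eqref{tau}, the conclusion \eqref{polyconv} of that lemma gives \eqref{match} with $\varphi=\varphi^\infty$.

\subsection{A new band: between two solitons}\label{sub:between}
It remains to treat a narrow band with $N$ bounded. Put $y=b-s$. Since $t\delta\asymp N$, the estimate \eqref{decay} gives
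\begin{equation}\label{lin}
h\le C-cty\quad\text{on }E_k .
\end{equation}
Also $\Psi=z^d(1+O(1/z))$ for $|z|\ge2$, uniformly along the sequence.

We average \eqref{Lbdry} over the band. We have $\langle\log|s-\gamma_i|\rangle=\log\delta_i+O(1)$ and $|R|\asymp\delta\sqrt{1-z^2}$. With \eqref{logr} and \eqref{chi0}, this yields
\begin{equation}\label{balance}
\delta^{\,1+\beta+2d-2N}\prod_{\varepsilon_i=1}\delta_i^2\asymp\prod_{i=1}^k\delta_i\asymp\int_I|W^\infty|\,ds .
\end{equation}

Suppose that some $\gamma_i$ tends to $b$. Then the quantities in \eqref{balance} tend to zero, and $\int_I|\varphi^\infty|^2d\sx\to0$. Let $\Pi_0$ be the product of the factors of $\Pi$ whose zeros tend to $b$, and put $d'=d+\deg\Pi_0$. Since $\delta_i\ge\delta$,
\begin{equation}\label{small}
\delta^{\,1+\beta+2d'-2N}\to0 .
\end{equation}
Thus $2d'>2N-\beta-1\ge-1$, and so $d'\ge0$. Put
\[
H=\frac{(\lb-b)^{d'}}{\delta^d\,\Psi\,\Pi_0}.
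\]
This is a corrector, and $\Phi H$ is holomorphic in $O$. By \eqref{Ubound}, \eqref{chi0} and \eqref{tau}, we have $|\Phi H|e^{-\theta}\le Ce^hy^{d'}(\delta+y)^{-N}$ on $E_k$. Therefore
\[
\int_{E_k}|\Phi H|^2d\sx\le C\int_0^\infty y^{\beta+2d'}(\delta+y)^{-2N}e^{-cty}dy+Ce^{-ct}.
\]
If $N\to0$, bound $(\delta+y)^{-2N}$ by $y^{-2N}$; the integral tends to zero because $\beta>-1$. Otherwise $\delta\asymp1/t$, and the integral is at most $C\delta^{-2N}t^{-1-\beta-2d'}$, which tends to zero by \eqref{small}. This proves \eqref{match}.

\subsection{A new band: on a soliton}\label{sub:on}
Suppose finally that $N$ is bounded and no $\gamma_i$ tends to $b$. Then \eqref{balance} forces
\[
N\to N_0=d+\frac{1+\beta}2 .
\]
Since $2N\ge\beta$, we have $d\ge0$ and $N_0>0$. As in \cite{BM}, Laguerre polynomials now appear.

By \eqref{edge}, $v\to\frac{N_0}\pi\sqrt{\frac{1+z}{1-z}}$ on $(-1,1)$, and $dh/dz\to N_0\sqrt{\frac{z+1}{z-1}}$ for $z<-1$. The potential of the limiting density equals $-N_0(z+\log2)$ on $[-1,1]$. For $z<-1$ its derivative is $N_0\big(\sqrt{\frac{z+1}{z-1}}-1\big)$. Hence $h-U\to N_0(z+\log2)$ locally uniformly on $(-\infty,1]$.

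Put $d\tau^\flat=e^{-2U}d\tau$. By (H1) and \eqref{lin}, there are constants $M>0$, varying along the sequence, such that
\begin{equation}\label{Lag}
M^{-1}d\tau^\flat\to(1-z)^\beta e^{-2N_0(1-z)}dz\quad\text{on }(-\infty,1],
\end{equation}
with convergence of all moments. On $[-1,1]$ the ratio of the two densities tends to $1$ uniformly.

Let $P(z)$ be the monic orthogonal polynomial of degree $d$ for $\tau^\flat$, and put $\mathsf h=\int P^2d\tau^\flat$. Then $P$ converges to a rescaled Laguerre polynomial, and
\begin{equation}\label{norm}
\mathsf h\sim M\,d!\;\Gamma(d+\beta+1)\,(2N_0)^{-2N_0}.
\end{equation}

To find $M$, write $W^\infty=W_0(\lb)/\sqrt{(\lb-\alpha)(\lb-b)}$. The function $W_0$ is holomorphic and bounded in $O$, and $W_0(b)\ge c$. On $[-1,1]$, equation \eqref{modulus} reads
\[
\Lambda\,|\Psi|^2\,\frac{d\tau^\flat}{dz}=\frac{W_0}{2\pi\sqrt{1-z^2}} .
\]
Take logarithms and average, using $\langle\log|\Psi|\rangle=-d\log2$ and $\langle\log(1\pm z)\rangle=-\log2$. We obtain
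\[
\Lambda\,M\,2^{-2d-\beta}e^{-2N_0}\sim W_0(b)/\pi .
\]
Together with \eqref{norm} and \eqref{Lambda}, this gives
\begin{equation}\label{key}
\mathsf h\sim W_0(b)\,\frac{\Lambda_\beta(N_0)}{\Lambda}\sim W_0(b).
\end{equation}
This is the step that determines the correction \eqref{Lambda}.

Now put
\[
H=\frac P\Psi,\qquad H^*=\frac{\sqrt{(\lb-\alpha)(\lb-b)}}{\mathsf h\,H}\int\frac{P^2\,d\tau^\flat}{\lb-s}.
\]
Both are correctors, because $|z|\to\infty$ off $O$ and the probability measure $P^2\tau^\flat/\mathsf h$ concentrates at $s=b$. Also $\Phi H=AP$ is holomorphic in $O$. By the orthogonality of $P$,
\[
H^*\Phi^*=\frac{W_0}{\mathsf h\,A}\int\frac{P\,A^2\,d\sx}{\lb-s},
\]
where the integral is over $E_k$. The factor $W_0/A$ is holomorphic in $O$. So $(H^*\Phi^*,\varphi)$ is a dual pair, with $\varphi=\mathsf h^{-1}W_0\,AP$ on $E_k$ and $\varphi=H^*\varphi^\infty$ elsewhere. By \eqref{key} and the concentration at $b$,
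\[
\int_{E_k}|\Phi H-\varphi|^2d\sx=\int\Big(1-\frac{W_0}{\mathsf h}\Big)^2P^2d\tau^\flat\to0 .
\]
On the other bands \eqref{match} is unaffected, since $H^*\to1$ there. The norm of $\varphi$ is bounded, by \eqref{key} and Lemma~\ref{lem:outer}(b). This completes the proof of Proposition~\ref{prop:local}. \qed

\section{Small norm argument and determination of $u(x,t)$}\label{sec:small}

\begin{proof}[Proof of Theorem~\ref{thmB} and of {\rm(i)}$\Rightarrow${\rm(ii)} in Theorem~\ref{thmA}]
Put
\begin{equation}\label{F}
F=\Phi\,H_1\cdots H_k,\qquad F^*=H^*\Phi^* .
\end{equation}
For $k=0$ this means $F=F^*=1$ and $\varphi=0$. The function $F$ is admissible.

By the Schwarz lemma, a corrector is $1+o(1)/(1+|\lb|)$ on $i\R$. There we also have $|\Phi|\le1$ and $\Phi^*=\overline\Phi$. Hence $\|F-\Phi\|\to0$ and $\|F-\overline{F^*}\|\to0$.

For $j\le k$, Proposition~\ref{prop:local} gives $\int_{E_j}|F-\varphi|^2d\sx\to0$. For $j>k$ the same holds by Lemma~\ref{lem:inactive}, because on $E_j$ we have $\varphi=0$ and, by Lemma~\ref{lem:outer}(c), $|F|e^{-\theta}\le Ce^h$.

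Lemma~\ref{lem:hyper} now gives $\|Y-\Phi\|\to0$. On $i\R$ we have $|Y|^2=W\le1$ and $|\Phi|^2=W^\infty\le1$, so $\|W-W^\infty\|\to0$. Both functions have the form \eqref{Wrep}, with measures $\rho$ and $\rho^\infty$ of bounded mass on $E$. The weak limits of these measures have the same transform, so they coincide. We conclude that
\[
u-\cU_\alpha(Z)=-4\int s\,d(\rho-\rho^\infty)\to0 .\qedhere
\]
\end{proof}

\section{Behaviour of the potential when Szeg\H{o}'s condition fails}\label{sec:nec}

We now prove (ii)$\Rightarrow$(i) in Theorem~\ref{thmA}. Let $n(x,t)$ be the number of eigenvalues of $\cK$ that exceed $1$. It counts the solitons to the right of $x$. The implication follows by comparing the next two lemmas.

\begin{lemma}
If {\rm(i)} fails, then $n-\sum_jN_j\to-\infty$ along $\mathcal R$.
\end{lemma}

\begin{proof}
Put $\omega=\sum_j\omega_j$ and $\Delta=\sum_j\Delta_j\ge0$. The function $R\,\partial_\lb\omega$ is a polynomial in $\lb^2$ of degree at most $k-1$. By Rolle's theorem its zeros lie in $\Gamma_1,\dots,\Gamma_{k-1}$. So $d\Delta\asymp ds/|R|$.

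Fix $\epsilon>0$ and a large constant $C_1$, and apply the construction \eqref{F} to the measure $\sigma^\epsilon=C_1(\sigma+\epsilon\,ds/2\pi)$ on $E$, which satisfies (i). Far out on $\mathcal R$, the resulting function $F$ has three properties. First, $\int|F|^2d\sigma^\epsilon_{x,t}\le2b_1$, by Lemma~\ref{lem:outer}(b). Second, $|F|^2\ge W^\infty/2$ on $i\R$. Third, all bands are wide, so the number of zeros of $F$ in $\Re\lb>0$ is
\begin{equation}\label{count}
\sum_jd_j+\deg\Pi\le\sum_jN_j+\frac12\int\log\big(C_1(r+\epsilon)\big)\,d\Delta+k(k+2).
\end{equation}

Let $B$ be the Blaschke product with these zeros. The quotient $F/B$ is outer, so \eqref{Waxis} gives $|F/B|^2\ge\frac12s^2/(s+b_1)^2$ on $E$. We can thus choose $C_1$, depending only on $E$, so that $\int|B|^2d\sx\le2a_J$. Every $f\in H^2$ satisfies $|f(s)|^2\le\|f\|^2/(2s)$, and hence
\[
\int|Bf|^2d\sx\le\|Bf\|^2 .
\]
The subspace $BH^2$ has codimension $\deg B$. By the min--max principle for $\iota^*\iota$, $n$ is at most the right side of \eqref{count}. As $\epsilon\downarrow0$, the integral in \eqref{count} tends to $-\infty$ by monotone convergence.
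\end{proof}

\begin{lemma}
If {\rm(ii)} holds, then $n-\sum_jN_j$ is bounded along $\mathcal R$.
\end{lemma}

\begin{proof}
Put $f(x,t)=Y(0;x,t)$, so that $f_{xx}=uf$ and $f^2=W(0)\le1$. Since
\[
\frac1{s+s'}-\frac1{s'}=-\frac s{s'}\,\frac1{s+s'},
\]
the determinant formula for a rank-one perturbation gives $f=\det(1-\cK)/\det(1+\cK)$.

When $x$ increases by $y>0$, each eigenvalue of $\cK$ is multiplied by a factor in $[e^{-2b_1y},e^{-2a_Jy}]$. The zeros of $f$ are simple, so no two eigenvalues cross $1$ together. Thus $n$ is the number of zeros of $f(\cdot,t)$ in $(x,\infty)$. Let $\vartheta=\arg(f_x+if)$ be the continuous Pr\"ufer angle that tends to $\pi/2$ at $x=+\infty$. It crosses multiples of $\pi$ only upwards, so $|\vartheta+\pi n|\le\pi$.

For $Z\in\R^k/\Z^k$, let $f_Z(y)$ be the zero-energy solution in (F2) for the potential $\cU_\alpha(Z+N(y,0))$. It is defined up to sign. Let $\vartheta^\infty(Z)\in\R/\pi\Z$ be its Pr\"ufer angle at $y=0$.

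Take a sequence tending to infinity on $\mathcal R$ along which $N+\phi\to Z$ modulo $\Z^k$. By (ii), $u(x+\cdot,t)$ converges boundedly and pointwise to the potential just described. For real $\lb>2b_1$, Lemma~\ref{lem:W} shows that $W/(2\lb)$ is the diagonal Green function of $u$. Indeed, $\psi(\lb)$ decays at $+\infty$ and grows at $-\infty$, while $\psi(\lb)\psi(-\lb)$ is bounded. By the Neumann series and (F2), $W\to W^\infty$ for these $\lb$. By \eqref{Wrep} the same holds at $\lb=0$, that is, $f(x+y,t)^2\to f_Z(y)^2$.

Since $f$ and $f_{xx}$ are bounded and the zeros of $f_Z$ are simple, every subsequential $C^1_{\rm loc}$ limit of $f(x+\cdot,t)$ is $\pm f_Z$. The same compactness argument shows that $\vartheta^\infty$ is continuous. Therefore $\vartheta-\vartheta^\infty(N+\phi)\to0$ modulo $\pi$ along $\mathcal R$. The continuous lifts of these two angles thus differ by a bounded amount.

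It remains to estimate the lift of $\vartheta^\infty$ to $\R^k$. The map $\vartheta^\infty$ vanishes exactly when $\gamma_k=0$. So it has degree $0$ on the first $k-1$ circles of divisors, and degree $0$ or $\pm1$ on the last. By \eqref{Abel}, $\sum_jZ_j$ has degree $0$ on the first $k-1$ circles and degree $\pm1$ on the last. Hence
\[
\vartheta^\infty=-\ell\pi\sum_jZ_j+O(1),\qquad \ell\in\{0,\pm1\}.
\]
As $y\to+\infty$, $\sum_jN_j(y,0)=-y\int s\,d\Delta\to-\infty$. Thus $\gamma_k$ passes through $0$ infinitely often, and the Pr\"ufer angle of $f_Z$ tends to $+\infty$. So $\ell=1$, and $n=\sum_jN_j+O(1)$.
\end{proof}

\section{Conclusions}

For a KdV soliton gas on finitely many intervals, Szeg\H{o}'s condition is exactly what is needed for convergence to a finite-gap wave with the Whitham spectrum. The singular part of the measure does not affect the phase. Under (H1) and (H2), one formula describes the solution on the entire line. The rays on which a band is completed need no correction to leading order. The rays on which a band is born are accounted for by the factor \eqref{Lambda}.

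We have not addressed the rate of convergence for densities of finite smoothness, infinitely many intervals, or the case $a_J=0$. It would also be interesting to find the analogue of Theorem~\ref{thmA} for two reflection coefficients, to which Lemma~\ref{lem:hyper} does not directly apply.

\appendix
\section{Polynomial approximation on a band}

The following lemma is a variant of Szeg\H{o}'s theorem for varying weights. Theorems of this kind, and the device of placing zeros according to the quantiles of an equilibrium measure, are found in Totik \cite{Tot}. Extensions to singular parts and moving supports, including a uniform Szeg\H{o} condition, are in \cite{ADY,DY}. We give a direct proof of the form used above.

\begin{lemma}\label{lem:poly}
Consider a sequence of data $(v,L,w,\tau')$ with the following properties.
\begin{enumerate}
\item[(a)] The density $v$ satisfies \eqref{reg} with fixed constants, and its mass $N$ tends to $\infty$.
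\item[(b)] $L$ converges in $L^1_*$, and $d=N+\kappa$ is an integer, where $\kappa=-\langle L\rangle/\log2$.
\item[(c)] $w\ge0$ converges in $L^1(-1,1)$, and $e^{2L}w\le C(1-z^2)^{-1/2}$.
\item[(d)] The positive measures $\tau'$ on $\R$ converge, against continuous functions of polynomial growth, to a finite singular measure on $[-1,1]$.
\end{enumerate}
Extend $L$ by \eqref{L}, and let $\Psi\sim z^d$ satisfy $\log|\Psi|=U+L$. Then there are real monic polynomials $P$ of degree $d$, with all zeros in $[-1,1]$, such that $P/\Psi\to1$ locally uniformly in $\overline\C\setminus[-1,1]$ and
\begin{equation}\label{polyconv}
\int_{-1}^1|P-\Psi_+-\Psi_-|^2e^{-2U}w\,dz+\int P^2e^{-2U}d\tau'\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\nu_0,\nu_1\in C_c^\infty(-1,1)$ with $\int\nu_0=\lim\kappa$ and $\int\nu_1=1$. Put $\nu=\nu_0+(\kappa-\lim\kappa)\nu_1$, and write $U^\nu(z)=\int\log|z-s|\,\nu(s)\,ds$. Far enough along the sequence, $\hat v=v+\nu$ has mass $d$ and satisfies \eqref{reg} with constants independent of $\nu_0$. Put
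\[
m(z)=\int_{-1}^z\hat v,\qquad \hat\Psi(z)=\exp\int\log(z-s)\,dm(s),\qquad P(z)=\prod_{i=1}^d(z-z_i),\quad m(z_i)=i-\tfrac12 .
\]
Let $\varrho(m)$ be the nearest integer to $m$, minus $m$. Integration by parts gives
\begin{equation}\label{saw}
\log\frac{P(z)}{\hat\Psi(z)}=\int_{-1}^1\frac{\varrho(m(s))}{z-s}\,ds .
\end{equation}

\emph{Step 1: $|P|\le C|\hat\Psi|$, with $C$ independent of $\nu_0$.} By the maximum principle we may take $z\in[-1,1]$. We also write $m$ for the measure $\hat v\,ds$. For intervals $X'\subset X\subset[-1,1]$, and for $0<l\le1-|s|$,
\begin{equation}\label{doubling}
m(X')\le C\big(|X'|/|X|\big)^{1/2}m(X),\qquad m([s-l,s+l])\le C\,l\,\hat v(s).
\end{equation}
Indeed, both inequalities hold for the weights $(1+s)^{\pm1/2}(1-s)^{-1/2}$, and hence for any weight comparable to a positive combination of them.

Let $X_i=m^{-1}([i-1,i])$. Then $\log|P/\hat\Psi|=\sum_ie_i$, where
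\[
e_i=\int_{X_i}\log\frac{|z-z_i|}{|z-s|}\,dm(s).
\]
If $\dist(z,X_i)\ge|X_i|$, then $e_i\le\log2$. Otherwise $e_i\le\int_{X_i}\log(2|X_i|/|z-s|)\,dm\le C$, by the first inequality in \eqref{doubling}. We use these bounds for the at most five indices for which $[i-1,i]$ is at distance less than $1$ from $\{0,m(z),d\}$.

For the remaining indices, $e_i=\int_{X_i}\varrho(m(s))(z-s)^{-1}ds$. The primitive $\int_0^m\varrho$ is bounded and vanishes at the integers. Put $l(s)=\min(1-|s|,|z-s|)$. A second integration by parts, followed by \eqref{reg} and \eqref{doubling}, gives
\[
|e_i|\le C\int_{X_i}\Big|\frac d{ds}\frac1{\hat v(s)(z-s)}\Big|\,ds\le C\int_{X_i}\frac{dm}{(l\,\hat v)^2}\le C\int_{i-1}^i\frac{dm}{\dist(m,\{0,m(z),d\})^2}.
\]
The sum of these terms is bounded.

\emph{Step 2: oscillation.} On $[-1,1]$ put
\[
f=\log(1+e^{2\pi im})=\sum_{n\ge1}\frac{(-1)^{n-1}}n\,e^{2\pi inm},
\]
and extend $f$ by zero. Then $f-\bar f=-2\pi i\varrho(m)$. By \eqref{saw}, $\log(P/\hat\Psi)_+=\mathcal C_+(f-\bar f)$, where $\mathcal C_+$ is the projection of $L^2(\R)$ onto positive frequencies.

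Let $\zeta\in C_c^\infty(-1,1)$ be real. On its support $\hat v\asymp N$ and $|\hat v'|\le CN$. One integration by parts gives
\[
\Big|\int\zeta(s)\,e^{i(2\pi nm(s)+\xi s)}ds\Big|\le\frac{C_\zeta}{N+\xi},\qquad n\ge1,\quad \xi\ge0 .
\]
The change of variable $s\mapsto m$ shows that the series for $\zeta f$ converges in $L^2$ uniformly along the sequence. By Plancherel's theorem, $\mathcal C_+(\zeta(f-\bar f))-\zeta f\to0$ in $L^2$. Since $|f-\bar f|\le\pi$, the norm of $\mathcal C_+((1-\zeta)(f-\bar f))$ is at most $\pi\|1-\zeta\|_{L^2(-1,1)}$, which we can make arbitrarily small. Hence $\log(P/\hat\Psi)_+-f\to0$ in measure.

Now $\hat\Psi_-=e^{2\pi im}\hat\Psi_+$. Together with Step 1, this shows that
\begin{equation}\label{measure}
(P-\hat\Psi_+-\hat\Psi_-)/|\hat\Psi|\to0\quad\text{boundedly and in measure on }[-1,1].
\end{equation}
The estimate with $\xi=0$ also shows that $\varrho(m)\to0$ weakly. By \eqref{saw}, $P/\hat\Psi\to1$ locally uniformly in $\overline\C\setminus[-1,1]$.

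\emph{Step 3: choice of $\nu_0$.} For real $F\in L^1_*$, extend $F$ as in \eqref{L}. Let $\cS[F]$ be the holomorphic function in the upper half-plane that has modulus $e^F$ and is positive on $(1,\infty)$. By Kolmogorov's theorem on conjugate functions \cite[Chapter 4]{Dur}, convergence of $F$ in $L^1_*$ implies convergence of $\cS[F]_+$ in measure on $[-1,1]$. Note that
\[
|\hat\Psi|e^{-U}=e^{U^\nu},\qquad |\hat\Psi_+-\Psi_+|\,e^{-U}=\big|\cS[U^\nu]_+-\cS[L]_+\big| .
\]

Let $L_0$, $w_0$ and $\tau_0'$ be the limits in (b)--(d). By (c), $e^{L_0}\in L^2(w_0)$. Truncate $L_0$ at heights $\pm n$, redefine it to be $-n$ on a null set carrying $\tau_0'$, and approximate the result boundedly, almost everywhere for $dz+\tau_0'$, by continuous functions. This produces $F_n\in C[-1,1]$ with
\[
F_n\to L_0\ \text{in }L^1_*,\qquad e^{F_n}\to e^{L_0}\ \text{in }L^2(w_0),\qquad \int e^{2F_n}d\tau_0'\to0 .
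\]
These properties survive perturbations of $F_n$ that tend to zero uniformly.

Potentials of $C_c^\infty$ densities are dense in $C[-1,1]$. Indeed, the potential map is bounded from $L^{3/2}$ to $C[-1,1]$, and it sends $T_n(s)/\sqrt{1-s^2}$ to a nonzero multiple of the Chebyshev polynomial $T_n$. So we may take each $F_n$ to be such a potential. Its mass $-\langle F_n\rangle/\log2$ tends to $\lim\kappa$, and adding a small multiple of $\nu_1$ makes it equal to $\lim\kappa$. Thus, for every $\epsilon>0$, we can choose $\nu_0$ with
\[
\langle|U^{\nu_0}-L_0|\rangle+\int\big|\cS[U^{\nu_0}]_+-\cS[L_0]_+\big|^2w_0\,dz+\int e^{2U^{\nu_0}}d\tau_0'<\epsilon .
\]

By (b), (c) and dominated convergence, $\cS[L]_+\sqrt w\to\cS[L_0]_+\sqrt{w_0}$ in $L^2$. Likewise $\cS[U^\nu]_+\sqrt w\to\cS[U^{\nu_0}]_+\sqrt{w_0}$. With \eqref{measure} and the uniform integrability of $w$, this bounds the upper limit of the first term of \eqref{polyconv} by $4\epsilon$. By Step 1 and (d), the upper limit of the second term is at most $C\epsilon$. On each compact subset of $\overline\C\setminus[-1,1]$ we also have $\limsup|\log(P/\Psi)|=O(\epsilon)$. Letting $\epsilon\to0$ sufficiently slowly along the sequence completes the proof.
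\end{proof}

\begin{thebibliography}{GGJMM}

\bibitem[ADY]{ADY} A. I. Aptekarev, S. A. Denisov and M. L. Yattselev, \emph{Strong asymptotics of multiple orthogonal polynomials for Angelesco systems. Part I: Non-marginal directions}, arXiv:2404.14391.

\bibitem[BBT]{BBT} C. Ballew, D. Bilman and T. Trogdon, \emph{Long-time computations of KdV and mKdV soliton gases}, arXiv:2612.02725.

\bibitem[BM]{BM} M. Bertola and A. Minakov, \emph{Laguerre polynomials and transitional asymptotics of the modified Korteweg--de Vries equation for step-like initial data}, arXiv:1711.02362.

\bibitem[CFWYZ]{CFWYZ} M. Chen, E. Fan, Z. Wang, Y. Yang and L. Zhang, \emph{A dense focusing Ablowitz--Ladik soliton gas and its asymptotics}, arXiv:2603.16696.

\bibitem[Dur]{Dur} P. L. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, 1970.

\bibitem[DY]{DY} S. A. Denisov and M. L. Yattselev, \emph{Asymptotics of polynomials orthogonal on an interval with varying weights}, arXiv:2608.05236.

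\bibitem[DZZ]{DZZ} S. Dyachenko, D. Zakharov and V. Zakharov, \emph{Primitive potentials and bounded solutions of the KdV equation}, Phys. D 333 (2016), 148--156.

\bibitem[GGJM]{GGJM} M. Girotti, T. Grava, R. Jenkins and K. D. T.-R. McLaughlin, \emph{Rigorous asymptotics of a KdV soliton gas}, Comm. Math. Phys. 384 (2021), 733--784; arXiv:1807.00608.

\bibitem[GGJMM]{GGJMM} M. Girotti, T. Grava, R. Jenkins, K. D. T.-R. McLaughlin and A. Minakov, \emph{Soliton versus the gas: Fredholm determinants, analysis, and the rapid oscillations behind the kinetic equation}, Comm. Pure Appl. Math. 76 (2023), 3233--3299.

\bibitem[GH]{GH} F. Gesztesy and H. Holden, \emph{Soliton Equations and Their Algebro-Geometric Solutions, Vol.~I}, Cambridge University Press, 2003.

\bibitem[Kh]{Kh} E. Ya. Khruslov, \emph{Asymptotics of the solution of the Cauchy problem for the Korteweg--de Vries equation with initial data of step type}, Math. USSR-Sb. 28 (1976), 229--248.

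\bibitem[Kot]{Kot} S. Kotani, \emph{On limit set of KdV flow: An extension of Remling theorem}, arXiv:1304.6785.

\bibitem[LL]{LL} P. D. Lax and C. D. Levermore, \emph{The small dispersion limit of the Korteweg--de Vries equation I}, Comm. Pure Appl. Math. 36 (1983), 253--290.

\bibitem[Mar]{Mar} V. A. Marchenko, \emph{The Cauchy problem for the KdV equation with non-decreasing initial data}, in: What Is Integrability?, Springer, 1991, 273--318.

\bibitem[PS]{PS} W. Prager and J. L. Synge, \emph{Approximations in elasticity based on the concept of function space}, Quart. Appl. Math. 5 (1947), 241--269.

\bibitem[PY]{PY} F. Peherstorfer and P. Yuditskii, \emph{Asymptotic behavior of polynomials orthonormal on a homogeneous set}, J. Anal. Math. 89 (2003), 113--154.

\bibitem[Ryb]{Ryb} A. Rybkin, \emph{Continuous binary Darboux transformation as an abstract framework for KdV soliton gases}, arXiv:2512.12495.

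\bibitem[SY]{SY} M. Sodin and P. Yuditskii, \emph{Almost periodic Sturm--Liouville operators with Cantor homogeneous spectrum}, Comment. Math. Helv. 70 (1995), 639--658.

\bibitem[Tot]{Tot} V. Totik, \emph{Weighted Approximation with Varying Weight}, Lecture Notes in Math. 1569, Springer, 1994.

\bibitem[Wid]{Wid} H. Widom, \emph{Extremal polynomials associated with a system of curves in the complex plane}, Adv. Math. 3 (1969), 127--232.

\bibitem[WZZ]{WZZ} D.-S. Wang, D. Zhu and X. Zhu, \emph{Genus two KdV soliton gases and their long-time asymptotics}, arXiv:2410.22634.

\bibitem[YGW]{YGW} D. Yan, X. Geng and J. Wei, \emph{Large-time asymptotics of a new KdV soliton gas}, arXiv:2606.10721.

\bibitem[Z]{Z} V. E. Zakharov, \emph{Kinetic equation for solitons}, Sov. Phys. JETP 33 (1971), 538--541.

\bibitem[ZY]{ZY} G. Zhang and Z. Yan, \emph{Long-time asymptotics for the $N_\infty$-soliton solution to the KdV equation with two types of generalized reflection coefficients}, arXiv:2502.02273.

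\end{thebibliography}

\end{document}
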